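\documentclass{article}
\usepackage[a4paper,hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newenvironment{again}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}
\newcommand\uu{\mathbf{u}}
\newcommand\vv{\mathbf{v}}
\newcommand\pp{\mathbf{p}}
\newcommand\qq{\mathbf{q}}
\newcommand\zz{\mathbf{z}}

\newcommand\mainthm{Every tree with $n\ge2$ vertices and maximum degree $\Delta$ has a crossing-free drawing with fewer than $2\Delta n$ bad pairs. The coordinates are integers of absolute value at most $(32n)^n$, and they can be computed in polynomial time.}
\newcommand\tradethm{Let $1\le k\le n$ be an integer. Every tree with $n\ge 2$ vertices and maximum degree $\Delta$ has a crossing-free drawing with at most $64\Delta^4n^2/k$ bad pairs whose coordinates are integers with $O(\Delta k\log n)$ bits.}
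\newcommand\lowerthm{Fix $d\ge10^4$ and let $\kappa=\log(2d)/\log\frac{d-16}{6025}$. If a drawing of a complete $d$-ary tree with $n>1$ vertices has spread at most $2^b$, where $b\ge1$, then it has $\Omega\bigl(n^2/(b\log^2n)^{\kappa}\bigr)$ bad pairs. This holds even if crossings are allowed.}

\title{Drawing Trees as Minimum Spanning Trees\\ up to Linearly Many Bad Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two vertices in a straight-line drawing of a tree form a bad pair if their distance is smaller than the length of some edge on the path between them. A drawing is a Euclidean minimum spanning tree of its vertices exactly if it has no bad pair. We prove that every tree with $n$ vertices and maximum degree $\Delta$ has a crossing-free drawing with fewer than $2\Delta n$ bad pairs. The previous bound was $\Delta^2n\log n$. The new one is optimal up to an absolute constant for every $\Delta\ge6$.

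The drawing has integer coordinates with $O(n\log n)$ bits. For fixed degree we can get by with $b$ bits at the price of $O(n^2\log n/b)$ bad pairs, and we show that this trade-off is nearly optimal for complete trees of large constant degree. On a grid of polynomial size these trees have $n^2/\log^{O(1)}n$ bad pairs in every drawing.
\end{abstract}

\section{Introduction}

By a theorem of Monma and Suri~\cite{MS92}, every tree of maximum degree at most five can be drawn%
\footnote{A \emph{drawing} maps the vertices to distinct points of the plane and the edges to straight segments.}
such that it is a Euclidean minimum spanning tree (EMST) of its own vertices. The theorem does not extend to higher degrees. Two edges of an EMST never meet at an angle below $60^\circ$, which rules out vertices of degree seven. For maximum degree six it is $\mathsf{NP}$-hard to decide whether such a drawing exists~\cite{EW96}.

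How close can an arbitrary tree come to being an EMST? Anti\'c et al.~\cite{A26} recently proposed to measure this by the number of violated constraints. They proved that every tree with $n$ vertices and maximum degree $\Delta$ has a crossing-free drawing with at most $\Delta^2n\log n$ violations. The $60^\circ$ argument accounts for only $\Omega(\Delta n)$ violations, so their work leaves a gap of a factor $\Delta\log n$. In particular, it was not known whether linearly many violations suffice for trees of bounded degree. In this paper we close the gap. We also determine, up to a small loss in the exponent, how large a grid such drawings need.

For two vertices $x,y$ of a drawn tree let $|xy|$ be their distance, and let $\beta(x,y)$ be the length of a longest edge on the path from $x$ to $y$. Following~\cite{A26}, we call $\{x,y\}$ a \emph{bad pair} if $|xy|<\beta(x,y)$. The bad pairs are the segments that can be exchanged for an edge of the tree so that the tree gets shorter. Hence a drawing is an EMST if and only if it has no bad pair. The \emph{spread} of a drawing is the largest distance between two vertices divided by the smallest one.

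\paragraph{Our results.}
All logarithms are to base two. Our main theorem gives a linear bound.

\begin{thm}\label{thm:main}\mainthm\end{thm}

Together with a matching lower bound (Lemma~\ref{lem:simple}), this shows that the worst-case number of bad pairs is $\Theta(\Delta n)$ for all $\Delta\ge6$ and $n\ge2\Delta$. The grid in Theorem~\ref{thm:main} is very large. It can be reduced if we accept more bad pairs.

\begin{thm}\label{thm:trade}\tradethm\end{thm}

For large constant degree not much more can be achieved.

\begin{thm}\label{thm:lower}\lowerthm\end{thm}

The exponent $\kappa$ tends to $1$ as $d$ grows. Thus, for large $d$, the number of bad pairs times the number of bits is close to $n^2$ in the best drawings of these trees. The lower bound says nothing about small degrees such as $\Delta=7$, and we did not optimize its constants.

\paragraph{Related work.}
The closest work is that of Anti\'c et al.~\cite{A26}. Besides the general bound, they characterize the caterpillars that can be drawn as an EMST, and they minimize the number of bad pairs for stars and for caterpillars of maximum degree six.

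The grid size has been studied for drawings without bad pairs. The construction of Monma and Suri uses $O(n^2)$ bits per coordinate. Angelini et al.~\cite{AB14} showed that some trees of maximum degree five need exponential area. For maximum degree four, polynomial area suffices, as shown by Frati and Kaufmann~\cite{FK11}. We refer to the survey of Di Battista and Frati~\cite{DF14} for more on these bounds. Theorem~\ref{thm:lower} is a robust counterpart of the exponential lower bound, since it applies to drawings that violate many constraints.

Two other relaxations have been considered for trees of high degree. Hurtado, Liotta, and Wood~\cite{HLW13} partition or cover the tree by subtrees of small degree and draw each of them as an EMST. Di Giacomo et al.~\cite{DDLM12} bound the size of the violations instead of their number. They show that for every $\varepsilon>0$ every tree has a drawing with $|xy|\ge\beta(x,y)/(1+\varepsilon)$ for all pairs, and that polynomial area suffices for bounded degree. By Theorem~\ref{thm:lower}, such compact drawings can be forced to contain almost quadratically many bad pairs.

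\paragraph{Our contribution.}
Like the constructions in~\cite{MS92,A26}, ours uses lengths of very different scales. We give every edge a scale of its own. Whether a pair is bad then depends only on the angle between the two longest edges of its path.

The difficulty is that sibling edges have to point in similar directions. A vertex then tends to form bad pairs with the whole subtree of a sibling, and these pairs add up over all levels of the tree. We therefore use two kinds of edges, \emph{core edges} and \emph{spurs}, which are almost perpendicular. One spur per vertex costs nothing. A child attached by a core edge is charged only for those descendants that it reaches along core edges. It remains to keep these sets small. For this we use a variant of the heavy path decomposition~\cite{ST83}, in which heavy edges become spurs and light edges become core edges. The weight of a vertex is not the size of its subtree, but the size of the set it is charged for. Small subtrees are cut off beforehand, a familiar device in data structures~\cite{AHR98}.

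Heavy paths have been used before to construct drawings of trees, for example by Duncan et al.~\cite{DE13}. Demaine and Schulz~\cite{DS17} balance weights along heavy paths to realize stacked polytopes, and they reach the grid by rounding a real solution whose defining inequalities all hold with a margin. We use the same rounding technique.

For Theorem~\ref{thm:lower} we sample a set of leaves without bad pairs. We show that the distances from their ancestors to these leaves have to occupy many different scales.

\section{Describing the geometry of a drawing}\label{sec:geometry}
This section turns a combinatorial description, called a plan, into a drawing on the grid. We prove that the drawing is crossing-free and we find out where its bad pairs can be. A good plan is chosen in Section~\ref{sec:algo}.

\subsection{Trees, paths, pairs}
Let $T$ be a rooted tree with $n\ge2$ vertices. We write an edge as $uv$ with $u$ the parent of $v$. The subtree rooted at $v$ is $T_v$, its number of vertices is $|T_v|$, and $T_v^+$ is $T_v$ together with the edge from $v$ to its parent. We identify a vertex with the point at which it is drawn. A drawing is \emph{crossing-free} if two edges share no point other than a common endpoint. A pair $\{x,y\}$ is \emph{safe} if $|xy|>\beta(x,y)$. Adjacent pairs are neither bad nor safe.

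\subsection{Plans and ranks}

\begin{defn}[plan]
A \emph{plan} declares every edge of $T$ to be either a \emph{core edge} or a \emph{spur}. It also orders the children of every vertex, such that those attached by spurs come first.
\end{defn}

The components that remain after deleting all spurs are the \emph{cores}. A core may be a single vertex. An edge $uv$ of either kind \emph{belongs} to the core that contains $u$. We denote by $C_v$ the set of vertices of $T_v$ that lie in the same core as $v$.

Traverse $T$ in depth-first order, visiting the children as the plan prescribes. During the traversal we number the edges from $1$ to $n-1$. A core edge receives its number when we descend along it, and a spur when we return along it. The number of $e$ is its \emph{rank} $r(e)$. Two properties are immediate.
\begin{itemize}
\item[(R1)] The edges of $T_v^+$ have consecutive ranks. Among them, the edge from $v$ to its parent has the smallest rank if it is a core edge, and the largest rank if it is a spur.
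\item[(R2)] If $c$ is an earlier sibling of $c'$, then all ranks in $T_c^+$ are smaller than all ranks in $T_{c'}^+$.
\end{itemize}

Consider a downward path with at least one edge that starts in a core $C$. Its edges that belong to $C$ form an initial segment, which consists of core edges followed by at most one spur. We call the last edge of this segment the \emph{leading edge} of the path. If the leading edge is a core edge, then it is the last edge of the path. By (R1), the leading edge has the largest rank on the path.

\subsection{Directions}
Let $\theta=\pi/(8n)$. We assign an angle $\psi_C$ to every core $C$ and an angle $\alpha(e)$ to every edge, working from the root downwards. The core of the root has $\psi_C=0$. Every other core is entered from above by a spur $e$, and we put $\psi_C=\alpha(e)$. For an edge $e$ that belongs to $C$ we put
\[
\alpha(e)=\begin{cases}
\psi_C-\pi/4-r(e)\theta&\text{if $e$ is a core edge,}\\
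\psi_C+\pi/4-r(e)\theta&\text{if $e$ is a spur.}
\end{cases}
\]
Let $\uu_e=(\cos\alpha(e),\sin\alpha(e))$.

\begin{lem}\label{lem:angles}
Let $f$ and $e$ belong to the same core, with $r(f)<r(e)$.
\begin{enumerate}
\item[(a)] If $f$ is a core edge, then $\langle\uu_e,\uu_f\rangle\ge\sin\theta$.
\item[(b)] If $f$ is a spur and $e$ is a core edge, then $\langle\uu_e,-\uu_f\rangle\ge\sin\theta$.
\item[(c)] If $f$ is a spur or $e$ is a core edge, then $\det(\uu_e,\uu_f)\ge\sin\theta$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(d)] If a spur $e$ enters the core to which an edge $g$ belongs, then $\langle\uu_e,\uu_g\rangle\ge\sin\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma=(r(e)-r(f))\theta$. Then $\theta\le\gamma<\pi/8$, so both $\sin\gamma$ and $\cos\gamma$ are at least $\sin\theta$. The difference $\alpha(f)-\alpha(e)$ equals $\gamma$ if the two edges are of the same kind. It equals $\gamma+\pi/2$ if only $f$ is a spur, and $\gamma-\pi/2$ if only $e$ is a spur. The inner product $\langle\uu_e,\uu_f\rangle$ is the cosine of this difference and the determinant is its sine. This gives (a)--(c). In (d) we have $|\alpha(g)-\alpha(e)|\le3\pi/8$, and $\cos(3\pi/8)=\sin(\pi/8)\ge\sin\theta$.
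\end{proof}

\subsection{Lengths and rounding}
Let $M=32n$. For every edge $e$ choose an integer vector $\vv_e$ at distance at most $1$ from $M^{r(e)}\uu_e$. The \emph{drawing of the plan} has the root at the origin and satisfies $v=u+\vv_e$ for every edge $e=uv$. Edges of larger rank are longer. For $1\le r\le n$ we have
\begin{equation}\label{eq:tail}
1+\sum_{j=1}^{r-1}(M^j+1)\le2M^{r-1}.
\end{equation}
Indeed, for $r=1$ this is clear, and for $r\ge2$ the powers of $M$ add up to at most $\frac32M^{r-1}$, while $r\le\frac12M^{r-1}$. So the edges of rank less than $r$ have total length at most $2M^{r-1}$. In particular, all coordinates have absolute value at most $M^n$.

A \emph{signed sum} is a vector $\sum_{e\in F}\sigma_e\vv_e$, where $F$ is a nonempty set of edges and $\sigma_e=\pm1$. Its \emph{main direction} is $\sigma_g\uu_g$, where $g$ is the edge of largest rank in $F$. The difference of two vertices is a signed sum over the path between them. The next lemma shows that the margins in Lemma~\ref{lem:angles} absorb both the rounding and all edges of smaller rank.

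\begin{lem}\label{lem:round}
Let $\pp,\qq$ be signed sums with main directions $\hat\pp,\hat\qq$. If $\langle\hat\pp,\hat\qq\rangle\ge\sin\theta$, then $\langle\pp,\qq\rangle>0$. If $\det(\hat\pp,\hat\qq)\ge\sin\theta$, then $\det(\pp,\qq)>0$.
\end{lem}
\begin{proof}
By~\eqref{eq:tail}, the vectors $\pp$ and $\qq$ are positive multiples of $\hat\pp+\zz$ and $\hat\qq+\zz'$, where $|\zz|,|\zz'|\le2/M$. Adding $\zz$ and $\zz'$ changes the inner product and the determinant by at most
\[
\frac4M+\frac4{M^2}<\frac8M=\frac1{4n}=\frac{2\theta}{\pi}\le\sin\theta.\qedhere
\]
\end{proof}

\subsection{Planarity}

\begin{lem}\label{lem:planar}
In the drawing of a plan the vertices are distinct and no edges cross.
\end{lem}
\begin{proof}
We insert the edges in the order of their ranks. We show by induction that every component of the current forest is drawn with distinct vertices and without crossings.

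Let $e=uv$ have rank $r$. It joins a component $A\ni u$ and a component $B\ni v$, which consist of edges of smaller rank. By~\eqref{eq:tail}, the drawings of $A$ and $B$ lie within distance $2M^{r-1}$ of $u$ and $v$, respectively. Since $|uv|\ge M^r-1>4M^{r-1}$, they are disjoint. It remains to show that the segment $e$ meets $A$ only in $u$ and $B$ only in $v$. We treat three parts separately. For each part we find an open half-plane that avoids $e$ and contains all vertices of the part except $u$ or $v$.

\smallskip\noindent{\bf Part 1 (the part of $A$ inside $T_u$).}
Let $x\ne u$ be a vertex of this part, and let $f$ be the leading edge of the path from $u$ to $x$. Then $f$ and $e$ belong to the same core and $r(f)<r$. If $e$ is a spur, then by (R2) the path starts with an edge to an earlier sibling of $v$. That edge is a spur, and so it equals $f$. Hence Lemma~\ref{lem:angles}(c) applies whether or not $e$ is a spur, and Lemma~\ref{lem:round} gives $\det(\vv_e,x-u)>0$.

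\smallskip\noindent{\bf Part 2 (the rest of $A$, together with $u$).}
If $A$ has a vertex $x$ outside $T_u$, then it contains the edge $f$ from $u$ to its parent. Since $r(f)<r$, property (R1) shows that $f$ is a core edge. It also shows that every edge outside $T_u^+$ of rank less than $r$ has rank less than $r(f)$. So $u-x$ has main direction $\uu_f$. Lemmas~\ref{lem:angles}(a) and~\ref{lem:round} give $\langle\vv_e,x-u\rangle<0$.

\smallskip\noindent{\bf Part 3 (the component $B$).}
If $e$ is a core edge, then $B=\{v\}$ by (R1). Otherwise $B=T_v$. For a vertex $x\ne v$ of $T_v$, the leading edge of the path from $v$ to $x$ belongs to the core that $e$ enters. Lemmas~\ref{lem:angles}(d) and~\ref{lem:round} give $\langle\vv_e,x-v\rangle>0$.
\end{proof}

\subsection{Locating the bad pairs}

\begin{defn}[critical pair]
Let $c$ be an earlier sibling of $y$. The pair $\{x,y\}$ is \emph{spur-critical} if $c$ and $y$ are attached to their parent by spurs and $x\in T_c$. It is \emph{core-critical} if $c$ and $y$ are attached by core edges and $x\in C_c$. In both cases we say that the pair is \emph{critical at} the parent of $y$.
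\end{defn}

\begin{lem}\label{lem:critical}
In the drawing of a plan, every pair of non-adjacent vertices is critical or safe.
\end{lem}
\begin{proof}
Let $z$ be the lowest common ancestor of the non-adjacent vertices $x$ and $y$. Let $P_x$ and $P_y$ be the paths from $z$ to these vertices. We may assume that either $x=z$, or $P_x$ starts with an earlier child of $z$ than $P_y$ does. By (R2), all ranks on $P_x$ are smaller than all ranks on $P_y$. So the leading edge $e$ of $P_y$ is the longest edge between $x$ and $y$.

Write $y-x=\vv_e+\qq$, where $\qq$ is the signed sum over the other edges of the path. Let $f$ be the edge of largest rank among them, and let $\hat\qq=\pm\uu_f$ be the main direction of $\qq$. If $\langle\uu_e,\hat\qq\rangle\ge\sin\theta$, then $\langle\vv_e,\qq\rangle>0$ by Lemma~\ref{lem:round}. This implies $|xy|>|\vv_e|=\beta(x,y)$, so the pair is safe. We distinguish three cases.

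\smallskip\noindent{\bf Case 1 ($e$ is not the last edge of $P_y$).}
Then $e$ is a spur. The edges before $e$ on $P_y$ are core edges, so by (R1) their ranks are smaller than those after $e$. Hence $f$ is the leading edge of the part of $P_y$ below $e$, and $\hat\qq=\uu_f$. The pair is safe by Lemma~\ref{lem:angles}(d).

\smallskip\noindent{\bf Case 2 ($e$ is the last edge of $P_y$, but not the only one).}
Then $f$ is the core edge just before $e$, and $\hat\qq=\uu_f$. The pair is safe by Lemma~\ref{lem:angles}(a).

\smallskip\noindent{\bf Case 3 ($e=zy$).}
Here $x\ne z$, the edge $f$ is the leading edge of $P_x$, and $\hat\qq=-\uu_f$. Let $c$ be the child of $z$ on $P_x$. If $e$ is a spur, then so is $zc$, and the pair is spur-critical. If $e$ and $f$ are both core edges, then $P_x$ consists of core edges, and the pair is core-critical. If $e$ is a core edge and $f$ is a spur, then the pair is safe by Lemma~\ref{lem:angles}(b).
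\end{proof}

\section{The drawing algorithm}\label{sec:algo}
Let $T$ have $n\ge2$ vertices and maximum degree $\Delta$, and choose any root. We first compute weights for the vertices. The weights determine a plan with few critical pairs, which proves Theorem~\ref{thm:main}. Afterwards we apply this theorem to a contracted tree to obtain drawings on smaller grids.

\subsection{Balancing the cores}
A vertex $v$ is \emph{large} if $|T_v|>\Delta$, and \emph{small} otherwise. The large vertices form a subtree $L$ that contains the root. We call a large vertex \emph{branching} if it has at least two large children. Let $\ell$ be the number of large vertices without large children. Their subtrees are disjoint, so $\ell\le n/(\Delta+1)$.

We define a \emph{weight} $\omega(v)$ for all large vertices from the bottom up. If $v$ has large children, we pick one of maximum weight. This is the \emph{heavy} child $v^*$, and the other large children are \emph{light}. In all cases we put
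\begin{equation}\label{eq:weight}
\omega(v)=1+\sum_{c\text{ light child of }v}\omega(c).
\end{equation}
Note that the weight of the heavy child is not passed on. This is the reason for the following bound.

\begin{lem}\label{lem:balance}
The sum of $\omega(v^*)$ over all branching vertices $v$ is less than $2\ell$.
\end{lem}
\begin{proof}
Add up~\eqref{eq:weight} over all $v\in L$. Every light vertex contributes its weight once to each side. After cancelling these terms, we find that the weights of the root and of all heavy vertices add up to $|L|$. Let $m$ be the number of large vertices with exactly one large child. The heavy children of these vertices have total weight at least $m$. There are at most $\ell-1$ branching vertices, so $|L|\le m+2\ell-1$. The lemma follows.
\end{proof}

\subsection{Choosing the plan}
The edges to light children are the core edges of our plan. All other edges are spurs. At every vertex we list first the small children by nondecreasing subtree size, then the heavy child, and then the light children. By~\eqref{eq:weight}, every large vertex $v$ satisfies $|C_v|=\omega(v)$.

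\begin{lem}\label{lem:count}
This plan has fewer than $2\Delta n$ critical pairs.
\end{lem}
\begin{proof}
We count three kinds of pairs.

A pair that is critical at a small vertex lies inside a maximal subtree with a small root. These subtrees are disjoint and have at most $\Delta$ vertices each. So there are at most $(\Delta-1)n/2$ such pairs.

Next consider the spur-critical pairs at a large vertex $z$. Let $m_1\le\dots\le m_q$ be the subtree sizes of its small children. Let $\delta=1$ if $z$ has a heavy child and $\delta=0$ otherwise, so that $q+\delta\le\Delta$. The heavy child is the last child attached by a spur, and so its subtree is not charged. The number of pairs is therefore
\[
\sum_{i=1}^q(q-i+\delta)\,m_i\le\Bigl(\frac{q-1}2+\delta\Bigr)\sum_{i=1}^qm_i\le\frac\Delta2\sum_{i=1}^qm_i .
\]
The first step is Chebyshev's sum inequality. The subtrees counted here are disjoint for different $z$, so the total is at most $\Delta n/2$.

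Finally, core-critical pairs occur only at branching vertices. Such a vertex $z$ has at most $\Delta-1$ light children, and each light child $c$ has $|C_c|=\omega(c)\le\omega(z^*)$. So at most $\binom{\Delta-1}2\omega(z^*)$ pairs are core-critical at $z$. By Lemma~\ref{lem:balance}, the total is at most $(\Delta-1)(\Delta-2)\ell<\Delta n$.
\end{proof}

This completes the analysis of the main construction.

\begin{again}{thm:main}\mainthm\end{again}
\begin{proof}
Take the drawing of the plan above. It is crossing-free by Lemma~\ref{lem:planar}. By Lemmas~\ref{lem:critical} and~\ref{lem:count}, fewer than $2\Delta n$ non-adjacent pairs fail to be safe. The coordinates are integers bounded by $M^n=(32n)^n$. The plan and the ranks are computed by traversing the tree. Every angle $\alpha(e)$ is an integer multiple of $\theta$, and to find $\vv_e$ we need its sine and cosine only to $O(n\log n)$ bits.
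\end{proof}

\subsection{Moving to a smaller grid}
To save bits we contract $T$ to a smaller tree $T'$, draw $T'$, and expand every contracted part inside a tiny disk.

Fix an integer $1\le k\le n$. As long as possible, take a deepest vertex whose subtree in the current tree has at least $n/k$ vertices, mark this vertex, and cut off its subtree. This marks at most $k$ vertices. Return to the full tree $T$ and mark also the root and the lowest common ancestor of every two marked vertices. Now at most $2k+1$ vertices are marked, and the marked set is closed under taking lowest common ancestors. Every connected set of unmarked vertices has fewer than $n/k$ elements.

Let $u$ be marked and let $c$ be a child of $u$. If $T_c$ contains marked vertices, let $v$ be their lowest common ancestor, which is marked too. Otherwise attach a new \emph{dummy} vertex $v$ below a leaf of $T_c$. In both cases we make $uv$ an edge of $T'$. The \emph{piece} $Q_{uv}$ consists of the vertices of $T_c$ that are not in $T_v$. It is empty or a connected set of unmarked vertices, so $|Q_{uv}|<n/k$.

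The tree $T'$ on the marked and the dummy vertices has maximum degree at most $\Delta$. Its number of vertices $n'$ is at most $n$ and at most $1+\Delta(2k+1)\le4\Delta k$. The \emph{cluster} of a vertex $u$ of $T'$ consists of $u$ and the pieces of the edges from $u$ to its children. Clusters are connected, they have at most $1+\Delta n/k\le2\Delta n/k$ vertices, and contracting them turns $T$ (with the dummies) into $T'$.

\begin{again}{thm:trade}\tradethm\end{again}
\begin{proof}
Draw $T'$ as in Theorem~\ref{thm:main}, and write $\beta'$ for the function $\beta$ of this drawing. All distances in it are at most $D=3(32n)^{4\Delta k}$, and $D\ge n$. Since the coordinates are integers and the drawing is crossing-free, we have the following margins.
\begin{enumerate}
\item[(i)] A vertex has distance at least $1/D$ from every edge that is not incident to it.
\item[(ii)] Two edges with a common endpoint form an angle of at least $1/D^2$.
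\item[(iii)] A safe pair $\{u,u'\}$ satisfies $|uu'|\ge\beta'(u,u')+1/(2D)$.
\end{enumerate}
Here (i) and (ii) hold because a nonzero determinant of integer vectors has absolute value at least $1$. Statement (iii) holds because the squared distances are integers.

Let $\eta=1/(20D^3)$ and consider an edge $uv$ of $T'$. Traverse the tree on $Q_{uv}\cup\{u,v\}$ in preorder, starting at $u$ and visiting the path to $v$ first. Place every vertex at $(i,j)$, where $i$ is its depth below $u$ and $j$ is the number of leaves visited before it. This is a layered drawing in which every layer is sorted in preorder, so it is crossing-free. The path from $u$ to $v$ lies on the axis $j=0$, and all other vertices have $j\ge1$. We can therefore slide $v$ along the axis to $(1/\eta,0)$ without creating a crossing. Let $\pp=v-u$, let $\pp^\perp$ be its rotation by $90^\circ$, and apply the affine map
\[
(i,j)\mapsto u+\eta\,i\,\pp+\eta^2j\,\pp^\perp .
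\]
It takes the path from $u$ to $v$ onto the segment $uv$ in the drawing of $T'$.

The vertices of $Q_{uv}$ have $1\le i\le n$ and $0\le j\le n$. So they are mapped into a circular sector with apex $u$ and axis $\pp$, whose radius is $\rho=2\eta D^2=1/(10D)$ and whose half-angle is $\eta D=1/(20D^2)$. By (i) and (ii), this sector meets the other sectors and the other edges of $T'$ at most in $u$. Hence the combined drawing is crossing-free.

Every cluster lies within distance $\rho$ of its vertex of $T'$. Let $x$ and $y$ lie in the clusters of a safe pair $\{u,u'\}$. An edge on the path from $x$ to $y$ either stays in one cluster and has length at most $2\rho<1$, or it is part of an edge of $T'$ between $u$ and $u'$. Thus $\beta(x,y)\le\beta'(u,u')$. By (iii) we have $|xy|\ge|uu'|-2\rho>\beta'(u,u')$, so $\{x,y\}$ is not bad.

Consequently, every bad pair lies in one cluster, in two adjacent clusters, or in the clusters of a critical pair of $T'$. By Lemma~\ref{lem:count}, there are at most $2n'+2\Delta n'\le16\Delta^2k$ such choices of clusters. Each accounts for at most $(2\Delta n/k)^2$ pairs, which gives the bound $64\Delta^4n^2/k$. Finally, we delete the dummies and scale by $\eta^{-2}$. The coordinates become integers of size $O(D^7)$.
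\end{proof}

In terms of the number of bits the theorem reads as follows.

\begin{cor}\label{cor:trade}
For every fixed $\Delta$ there is a constant $c$ such that, whenever $c\log n\le b\le n\log n$, every $n$-vertex tree of maximum degree $\Delta$ has a crossing-free grid drawing with $b$-bit coordinates and $O(n^2\log n/b)$ bad pairs.
\end{cor}

\section{Lower bounds}\label{sec:lower}
The bounds in this section apply to all drawings, with or without crossings.

\subsection{Arbitrary drawings}
The first bound is the usual $60^\circ$ argument; compare~\cite{MS92,EW96,A26}.

\begin{lem}\label{lem:simple}
In every drawing of a tree, the neighbors of a vertex of degree $m$ form at least $m(m-6)/12$ bad pairs. For all $\Delta\ge6$ and $n\ge2\Delta$ there is a tree with $n$ vertices and maximum degree $\Delta$ that has $\Omega(\Delta n)$ bad pairs in every drawing.
\end{lem}
\begin{proof}
Let $x,y$ be neighbors of $v$. By the law of cosines, $\{x,y\}$ is bad if the angle at $v$ is less than $60^\circ$. It is also bad if the angle equals $60^\circ$ and $|vx|\ne|vy|$. Split the directions at $v$ into six half-open sectors of $60^\circ$. By convexity, at least $6\binom{m/6}2=m(m-6)/12$ pairs of neighbors share a sector. In a tree, the pairs obtained from different vertices $v$ are different.

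Now take a path with $k=\lfloor(n-2)/(\Delta-1)\rfloor\ge2$ vertices and add leaves until each of them has degree $\Delta$. Append the remaining vertices as a path at one leaf. For $\Delta\ge7$ we get at least $k\Delta(\Delta-6)/12=\Omega(\Delta n)$ bad pairs. Let $\Delta=6$. If the six neighbors of a vertex contain no bad pair, then they form a regular hexagon centered at this vertex. This cannot happen at two adjacent vertices, because two of their neighbors would coincide. So there are at least $\lfloor k/2\rfloor=\Omega(n)$ bad pairs.
\end{proof}

\subsection{Drawings of small spread}
Let $T$ be the complete $d$-ary tree of height $h\ge1$, where $d\ge10^4$. It has $N=d^h$ leaves and $n\le2N$ vertices. Fix a drawing of spread at most $2^b$, scaled such that all distances between vertices lie in $[1,2^b]$. We split the directions into $16$ half-open sectors of angle $\pi/8$. The \emph{class} of an edge $uv$ is the sector that contains $v-u$.

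Let $1\le t<h$. A set of leaves is \emph{admissible} if it contains no bad pair and has at most one leaf below each vertex of depth $t$. For the next three lemmas we fix an admissible set and call its elements \emph{terminals}. For a vertex $v$ of depth at most $t$, let $\lambda(v)$ be the distance from $v$ to the nearest terminal in $T_v$. If there is no such terminal, let $\lambda(v)=\infty$.

\begin{lem}\label{lem:twoedges}
Let $uv$ and $u'v'$ be edges of the same class with $|u'v'|\le|uv|$, where $v\ne v'$ have the same depth, which is at most $t$. Then
\[
|u'v'|\le2\bigl(|uu'|+\lambda(v)+\lambda(v')\bigr).
\]
\end{lem}
\begin{proof}
We may assume that $\lambda(v)$ and $\lambda(v')$ are finite. Let them be attained by the terminals $a$ and $a'$. Put $p=|uv|$ and $q=|u'v'|$. Since $q\le p$ and $2\cos(\pi/8)>7/4$, we have
\[
|(v-u)-(v'-u')|^2\le p^2+q^2-\tfrac74pq\le(p-q/2)^2 .
\]
Hence $|vv'|\le|uu'|+p-q/2$. The path from $a$ to $a'$ contains the edge $uv$, and $\{a,a'\}$ is not bad. Therefore
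\[
p\le|aa'|\le\lambda(v)+\lambda(v')+|uu'|+p-q/2.\qedhere
\]
\end{proof}

Call a child $c$ of $v$ \emph{regular} if $\lambda(v)\le5\lambda(c)$. A child with $\lambda(c)=\infty$ is regular. The next lemma says that $\lambda$ can drop sharply only along a few edges.

\begin{lem}\label{lem:regular}
Every vertex $v$ of depth less than $t$ has at least $d-16$ regular children.
\end{lem}
\begin{proof}
A child $c$ with $\lambda(c)>|vc|/4$ is regular, because $\lambda(v)\le|vc|+\lambda(c)$. Consider the children $c$ with $\lambda(c)\le|vc|/4$ whose edges have a given class. Let $c'$ be one of them with a shortest edge. For every other such child $c$, Lemma~\ref{lem:twoedges} gives
\[
|vc'|\le2\lambda(c)+2\lambda(c')\le2\lambda(c)+|vc'|/2 .
\]
So $|vc'|\le4\lambda(c)$, and $\lambda(v)\le|vc'|+\lambda(c')\le\frac54|vc'|\le5\lambda(c)$. Thus each class contains at most one child that is not regular.
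\end{proof}

Let $Y$ be the set of vertices of depth $t$ that are reached from the root by always passing to a regular child. Then $|Y|\ge(d-16)^t$. We show that only few of these vertices can use the same scale.

\begin{lem}\label{lem:scales}
At most $144\,h^2(b+1)\,6025^t$ vertices of $Y$ have a terminal in their subtree.
\end{lem}
\begin{proof}
If $y\in Y$ has a terminal, then $1\le\lambda(y)\le2^b$. So $y$ lies in one of the at most $b+1$ sets
\[
Y_s=\{y\in Y: s\le\lambda(y)<2s\},\qquad s=1,2,4,\dots,2^{\lfloor b\rfloor}.
\]
Fix $s$ and put $R=2\cdot5^ts$. For $0\le i\le t$ let $V_i$ be the set of vertices of depth $i$ that have a descendant in $Y_s$, where $V_t=Y_s$. By regularity, all these vertices $v$ satisfy $\lambda(v)\le R$. Tile the plane with half-open square \emph{cells} of side length $R$.

We claim that $V_i$ meets at most $241^i$ cells. This is clear for $i=0$. For the induction step, fix a cell $Z$ and consider the edges $uv$ with $u\in V_i\cap Z$ and $v\in V_{i+1}$. In every class set aside one longest such edge. By Lemma~\ref{lem:twoedges}, all the other edges have length at most $2(\sqrt2R+2R)<7R$. They therefore end in the block of $15\times15$ cells centered at $Z$. Together with the edges set aside, we reach at most $225+16=241$ cells from $Z$. This proves the claim.

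It remains to count the vertices of $Y_s$ in a single cell. Each of them has its own terminal at distance less than $2s\le R$. So these terminals lie in a square of side length $3R=6\cdot5^ts$. The path from $y\in Y_s$ to its terminal has at most $h$ edges and length at least $s$. Hence it contains an edge of length at least $s/h$. This edge lies on the path from the terminal of $y$ to every other terminal. As there are no bad pairs, the terminals in question have pairwise distances at least $s/h$. Cut the square into $(12h\,5^t)^2$ squares of side length $s/(2h)$. Each of them contains at most one of these terminals. Altogether,
\[
|Y_s|\le241^t\cdot144\,h^2\,25^t=144\,h^2\,6025^t.\qedhere
\]
\end{proof}

A drawing with few bad pairs has a large admissible set, which we find by sampling and deletion.

\begin{again}{thm:lower}\lowerthm\end{again}
\begin{proof}
Let $X$ be the number of bad pairs. Put
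\[
B=288\,h^2(b+1),\qquad q=\frac{d-16}{6025}>1,\qquad t=\Bigl\lceil\frac{\log B}{\log q}\Bigr\rceil\ge1 .
\]
We show that
\begin{equation}\label{eq:X}
X\ge\frac{N^2}{2\,(2d)^t}.
\end{equation}
If $t\ge h$, then the right-hand side is at most $N$. In this case Lemma~\ref{lem:simple}, applied to the $N/d$ parents of leaves, gives $X\ge N(d-6)/12\ge N$.

Now let $t<h$. Every vertex of depth $t$ has $m=N/d^t$ leaves below it. Choose one of them uniformly at random, independently for every such vertex. A fixed pair of leaves is chosen with probability at most $1/m^2$. So for some outcome the chosen leaves contain at most $X/m^2$ bad pairs. Delete one leaf from each of these pairs. We obtain an admissible set such that at most $X/m^2$ vertices of depth $t$ have no terminal.

On the other hand, $q^t\ge B$. By Lemma~\ref{lem:scales}, at most $\frac12B\cdot6025^t\le\frac12(d-16)^t$ vertices of $Y$ have a terminal. Since $|Y|\ge(d-16)^t$, at least $\frac12(d-16)^t$ vertices of depth $t$ have none. Hence
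\[
X\ge\frac{m^2(d-16)^t}2=\frac{N^2}2\Bigl(\frac{d-16}{d^2}\Bigr)^t\ge\frac{N^2}{2\,(2d)^t},
\]
and~\eqref{eq:X} holds in both cases. By the choice of $t$ we have $(2d)^t\le2d\,B^\kappa$. The theorem follows from $N\ge n/2$ and $B\le576\,b\log^2n$.
\end{proof}

A grid drawing with $b$-bit coordinates has spread at most $2^{b+2}$. Since $\kappa\to1$ for $d\to\infty$, we obtain the following consequences.

\begin{cor}\label{cor:lower}
For fixed $d\ge10^4$, every drawing of a complete $d$-ary tree on a grid of polynomial size has $\Omega(n^2/\log^{3\kappa}n)$ bad pairs. For every $\varepsilon>0$ and every sufficiently large fixed $d$, a grid drawing of this tree with $O(n\log n)$ bad pairs needs coordinates with $\Omega(n^{1-\varepsilon})$ bits.
\end{cor}

Table~\ref{tab:bounds} compares the upper and lower bounds for three grid sizes.

\begin{table}[htp]
\centering
\begin{tabular}{lll}
\toprule
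bits per coordinate & upper bound & lower bound\\
\midrule
$O(\log n)$ & $O(n^2)$ & $\Omega(n^2/\log^{3\kappa}n)$\\
$n^\gamma$, $0<\gamma<1$ & $O(n^{2-\gamma}\log n)$ & $\Omega(n^{2-\kappa\gamma}/\log^{2\kappa}n)$\\
$O(n\log n)$ & $O(n)$ & $\Omega(n)$\\
\bottomrule
\end{tabular}
\caption{The worst-case number of bad pairs for trees of fixed maximum degree $d+1$, where $d\ge10^4$. Here $\kappa=1+O(1/\log d)$.}
\label{tab:bounds}
\end{table}

\end{document}
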